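\documentclass[10pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\def\e{\varepsilon}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Z{{\bf Z}}
\def\GG{\mathcal{G}}
\def\cA{\mathcal{A}}
\def\fg{\mathfrak{g}}
\def\Tr{{\rm Tr}}
\def\Ad{{\rm Ad}}
\def\Id{{\rm Id}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\newtheorem*{thma}{Theorem A}

\title{Expansion in $SL_d(\Z/q\Z)$ from small integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourgain and Varj\'u proved that a fixed finite set generating a Zariski-dense
subgroup of $SL_d(\Z)$ gives expander Cayley graphs modulo all integers $q$.
We deduce this theorem from its square-free case by a short elementary argument.
Equidistribution on the torus is replaced by a counting lemma about quotients of
integers, and the Balog--Szemer\'edi--Gowers theorem by the choice of a smallest
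non-expanding set.
\end{abstract}

\section{Introduction}

The expansion constant of a finite graph $\GG$ is the minimum of
$|\partial X|/|X|$ over the nonempty sets $X$ containing at most half of the
vertices, where $\partial X$ is the set of edges leaving $X$. Graphs whose
expansion constants have a common positive lower bound form a family of
expanders; see \cite{HLW} for background. For a group $G$ and a symmetric
generating set $S$, the Cayley graph $\GG(G,S)$ has vertex set $G$ and an edge
from $x$ to $sx$ for each $s\in S$. Reduction modulo $q$ is denoted by $\pi_q$.
The aim of this paper is a simpler proof of the following result of \cite{BV}.

\begin{thm}[Bourgain, Varj\'u]
\label{th_main}
Let $d\ge2$, and let $G$ be a Zariski-dense subgroup of $SL_d(\Z)$ generated by
a finite symmetric set $S$. Then the graphs $\GG(\pi_q(G),\pi_q(S))$,
$q=1,2,3,\ldots$, are a family of expanders. Furthermore, there is an integer
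$q_0$ such that $\pi_q(G)=SL_d(\Z/q\Z)$ for all $q$ coprime to $q_0$.
\end{thm}

The first case, $d=2$ and $q$ prime, is due to Bourgain and Gamburd \cite{BG1},
who used Helfgott's product theorem \cite{Hel}. They treated powers of a fixed
prime in \cite{BG2}. Square-free moduli were handled by Bourgain, Gamburd and
Sarnak \cite{BGS} for $d=2$, and by Varj\'u \cite{Var} in general, given the
product theorem of Breuillard, Green and Tao \cite{BGT} and of Pyber and Szab\'o
\cite{PS}. The outcome is as follows (see also \cite{SV}).

\begin{thma}
For $S$ as in Theorem \ref{th_main}, there is an integer $q_*$ such that the
graphs $\GG(SL_d(\Z/q\Z),\pi_q(S))$, with $q$ square-free and coprime to $q_*$,
are connected and form a family of expanders.
\end{thma}

The proof in \cite{BV} takes two deep results as given: Theorem A, and the
theorem of Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM} on random walks
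on the torus. He and de Saxc\'e \cite{HS} extended Theorem \ref{th_main} to
groups with simple Zariski closure, using a generalization of \cite{BFLM}. For
$d=2$, Tang and Zhang \cite{TZ} gave a proof that avoids \cite{BFLM}. It rests
on their sum-product theorem for quotients of rings of algebraic integers and on
an iterated gluing of moduli; see also Zhang \cite{Zha}. All of these arguments
use the non-commutative Balog--Szemer\'edi--Gowers theorem.

We also take Theorem A as given, and use it once. Our other inputs are
classical: the relation between expansion and eigenvalues, Burnside's theorem on
irreducible matrix algebras, and the theorems of Tits and Kesten. When $q$ is a
power of a fixed prime, even Theorem A is not needed.

Two observations make this possible. The first is that a short random walk
consists of matrices whose entries are \emph{small integers}. The required
sum-product argument can therefore be run in $\Z$, where it takes a few lines
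(Lemma \ref{lm_int}), and reduced modulo $q$ only at the end. The factorization
of $q$ plays no part in it. The lemma is the quotient-set argument of Glibichuk
and Konyagin \cite{GK}, combined with a bound on the size of the denominator;
Guth, Katz and Zahl \cite{GKZ} use quotient sets in a related way over the
reals. The second observation is that a smallest non-expanding set directly
yields an approximate subgroup, and one that \emph{contains $S$}. Fixed
identities among the generators are then available, and they reduce a problem
about matrices to a problem about integers.

The rest of the plan comes from earlier work. The use of high multiplicity goes
back to Sarnak and Xue \cite{SX} and to \cite{BG1}. The reduction to a statement
about bounded products, the filling of congruence layers by conjugates and
commutators (see also \cite{Din,GS}), and the use of the non-splitting of
$SL_d(\Z/p^2\Z)$ follow \cite{BV}. Approximate homomorphisms were used to
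combine coprime moduli by Bourgain \cite{Bou} and in \cite{TZ}. Further sources
are named where they are used.

\section{Notation and outline of the proof}
\label{sc_outline}

We fix $S$ and assume $1\in S$, which only adds loops to the graphs. Put
\[
\Ga=SL_d(\Z),\quad \Ga_q=\ker(\pi_q|_\Ga),\quad
\La_q=\Ga/\Ga_q=SL_d(\Z/q\Z),\quad D=d^2-1.
\]
The formula $|\La_q|=q^D\prod_{p|q}\prod_{i=2}^d(1-p^{-i})$ gives
$|\La_q|\le (q/r)^D|\La_r|$ for $r|q$. We write $H^k$ for the set of products of
$k$ elements of $H$, and $n\cdot A=\{na:a\in A\}$. The \emph{density} of a
subset $Y$ of a finite group $U$ is $|Y|/|U|$. If $\Phi$ is a homomorphism
defined on $U$, then $\Phi(Y)$ has at least this density in $\Phi(U)$.

Let $\chi_S$ be the uniform probability measure on $S$ and $\chi_S^{(l)}$ its
$l$-fold convolution. Let $T$ be the self-adjoint operator of left convolution
by $\chi_S$ on $l^2(\La_q)$. The \emph{level} of an irreducible representation
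of $\La_q$ is the least $r|q$ such that it factors through $\La_r$.

Let $\fg$ be the lattice of integer $d\times d$ matrices of trace zero, and let
$E_{ij}$ be the matrix units. For $r,j\ge1$ define
\[
\Psi_j:\Ga_{r^j}\to\fg/r\fg,\qquad \Psi_j(x)=\pi_r\bigl((x-1)/r^j\bigr).
\]
This is a homomorphism with kernel $\Ga_{r^{j+1}}$. For $g\in\Ga$,
$x\in\Ga_{r^j}$ and $y\in\Ga_r$ we have
\begin{equation}
\label{eq_psi}
\Psi_j(gxg^{-1})=\Ad(g)\Psi_j(x),\qquad
\Psi_{j+1}(xyx^{-1}y^{-1})=[\Psi_j(x),\Psi_1(y)].
\end{equation}
The second identity follows from $xyx^{-1}y^{-1}-1=(xy-yx)x^{-1}y^{-1}$.

Throughout, $q$ tends to infinity along some sequence, and inequalities are
asserted for all large $q$ in that sequence. The symbols $o(1)$ and $\ll$ refer
to this limit. \emph{Bounded} and \emph{fixed} mean independent of $q$.

Call a sequence of sets $H=H_q\subset\Ga$ \emph{rich} if $H$ is symmetric,
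contains $S$, is a union of cosets of $\Ga_q$, and satisfies
\[
\chi_S^{(l)}(H)\ge q^{-o(1)}
\quad\text{for every choice of even integers } l=l(q)\ll\log q .
\]
If $H$ is rich, so is $H^k$. The theorem follows from two propositions.

\begin{prp}
\label{pr_product}
If $H$ is rich and $\e>0$, then $|\pi_q(H^k)|\ge q^{-\e}|\La_q|$ for some
bounded $k$.
\end{prp}

\begin{prp}
\label{pr_small}
Suppose that, along a sequence $q\to\infty$, there are irreducible
representations $\rho$ of level $q$ such that $\rho(\chi_S)$ has an eigenvalue
$\lambda=1-o(1)$. Then there is a rich $H$ with
$|\pi_q(H^k)|\le q^{-1/4+o(1)}|\La_q|$ for every fixed $k$.
\end{prp}

\begin{proof}[Proof of Theorem \ref{th_main}]
By Proposition \ref{pr_product} with $\e=1/5$, there is no sequence as in
Proposition \ref{pr_small}. So there are $c>0$ and an integer $Q$ such that all
eigenvalues of $\rho(\chi_S)$ are at most $1-c$ whenever $\rho$ has level
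greater than $Q$. Only finitely many irreducible representations have level at
most $Q$. After decreasing $c$, the operator $T$ therefore has no eigenvalue in
$(1-c,1)$, for any $q$. On the invariant subspace $l^2(\pi_q(G))$ the eigenvalue
$1$ is simple. A uniform gap below it is equivalent to expansion
\cite[Theorem 2.4]{HLW}.

If $q$ is coprime to $q_0=Q!$, then every nontrivial irreducible representation
of $\La_q$ has level greater than $Q$. Hence $1$ is a simple eigenvalue of $T$
on all of $l^2(\La_q)$, which means that $\pi_q(G)=\La_q$.
\end{proof}

For Proposition \ref{pr_small} we need a standard bound on dimensions.

\begin{lem}
\label{lm_dim}
An irreducible representation $\rho$ of level $q$ has dimension at least
$q^{1/3}/64$, and at least $q^{1/3}$ if $q$ is coprime to $6$.
\end{lem}

\begin{proof}
Write $\rho=\bigotimes_p\rho_p$, where $\rho_p$ has level $p^m$, the exact power
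of $p$ in $q$. Let $u=1+E_{12}$. The conjugates of $u^{p^{m-1}}$ generate
$\Ga_{p^{m-1}}/\Ga_{p^m}$. For $m=1$ this holds because the matrices $1+E_{ij}$,
$i\ne j$, generate $\La_p$. For $m>1$ it holds because the conjugates of
$E_{12}$ span $\fg/p\fg$: up to sign, they include $E_{ij}$ and
$E_{ij}-E_{ji}+E_{jj}-E_{ii}$.

Thus $\rho_p(u)^{p^{m-1}}\ne1$ for each $p$, and $\rho(u)$ has an eigenvalue
$\zeta$ of order exactly $q$. For every unit $a$ modulo $q$, a diagonal matrix
conjugates $u$ to $u^{a^2}$, so $\zeta^{a^2}$ is an eigenvalue too. The number
of squares of units modulo $p^m$ is at least $p^{m/3}$ for $p\ge5$, and at least
$p^m/8$ for $p=2,3$.
\end{proof}

Step 1 below is the truncation argument familiar from the spectral profile
\cite{GMT}. The minimal choice in Step 2 is in the spirit of Hamidoune's atoms
(see \cite{Tao2}). The count in Step 3 is adapted from Tao \cite{Tao1}.

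\begin{proof}[Proof of Proposition \ref{pr_small}]
For $A\subset\La_q$, let $b(A)$ be the number of pairs $(s,a)\in S\times A$ with
$sa\notin A$.

\smallskip
\emph{Step 1: a small set that does not expand.}
Put $f_j=\pi_q[\chi_S^{(j)}]$. Choose $l$ with $l/\log q\to\infty$ and
$\lambda^l=q^{-o(1)}$. The multiplicity of $\lambda$ in $T$ is at least
$\dim\rho$, so Lemma \ref{lm_dim} gives
\[
\|f_l\|_2^2=\frac{\Tr(T^{2l})}{|\La_q|}
\ge\frac{\lambda^{2l}\dim\rho}{|\La_q|}\ge\frac{4q^{1/4}}{|\La_q|}.
\]
The norms $\|f_j\|_2$ are non-increasing, and $\|f_0\|_2=1$. Hence some $f=f_j$
with $j<l$ satisfies
\[
\|f\|_2\ge\|f_l\|_2,\qquad
\|Tf\|_2\ge|\La_q|^{-1/(2l)}\|f\|_2=(1-o(1))\|f\|_2.
\]
Writing $sf$ for the left translate of $f$, we get
\[
|S|^{-2}\sum_{s,s'\in S}\|sf-s'f\|_2^2=2\|f\|_2^2-2\|Tf\|_2^2=o(\|f\|_2^2).
\]
As $1\in S$, this gives $\|sf-f\|_2=o(\|f\|_2)$ for all $s\in S$.

Let $\theta=\|f\|_2^2/4$ and $F=\max(f-\theta,0)$. The support of $F$ has at
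most $1/\theta\le q^{-1/4}|\La_q|$ elements. From $F^2\ge f^2-2\theta f$ we get
$\|F\|_2^2\ge\|f\|_2^2/2$. Also $\|sF-F\|_2\le\|sf-f\|_2$. By Cauchy--Schwarz,
\[
\int_0^\infty b(\{F^2>t\})\,dt\le\sum_{s\in S}\|s(F^2)-F^2\|_1=o(\|F\|_2^2),
\]
whereas $\int_0^\infty|\{F^2>t\}|\,dt=\|F\|_2^2$. So a nonempty level set $A_0$
satisfies $|A_0|\le q^{-1/4}|\La_q|$ and $b(A_0)\le\delta|A_0|$, where
$0<\delta=o(1)$.

\smallskip
\emph{Step 2: a smallest such set has small doubling.}
Take integers $n\to\infty$ with $n^n\delta\to0$, and put
$\Delta=q^{D/n}=q^{o(1)}$. Let $m_i$ be the least size of a nonempty set $Y$
with $b(Y)\le n^i\delta|Y|$. Since $q^D\ge m_0\ge\dots\ge m_n\ge1$, there is
$i<n$ with $m_{i+1}\ge m_i/\Delta$. Let $A_1$ be a set realizing $m_i$, and put
$\delta_1=n^i\delta=o(1)$. Then $|A_1|\le|A_0|$, $b(A_1)\le\delta_1|A_1|$, and
\begin{equation}
\label{eq_min}
b(Y)\ge n\delta_1|Y|\quad\text{whenever}\quad |Y|<|A_1|/\Delta.
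\end{equation}

For $z\in\La_q$ let $Y_z=\{a\in A_1:az\in A_1\}$. Counting the pairs $(a,az)$
gives
\[
\sum_z|Y_z|=|A_1|^2,\qquad
\sum_z b(Y_z)\le2|A_1|\,b(A_1)\le2\delta_1|A_1|^2.
\]
The set $P=\{z:|Y_z|\ge|A_1|/\Delta\}$ is symmetric, and $|P|\le\Delta|A_1|$. By
(\ref{eq_min}), we have $\sum_{z\notin P}|Y_z|\le2|A_1|^2/n$. In other words,
$a^{-1}a'\in P$ for all but a proportion $2/n$ of the pairs $a,a'\in A_1$.

Let $A$ consist of those $a\in A_1$ for which $a^{-1}a'\in P$ for at least two
thirds of the $a'\in A_1$. Then $|A_1\setminus A|\le6|A_1|/n$, and so
$b(A)\le\gamma|A|$ with $0<\gamma=o(1)$. For $a_1,a_2\in A$, the factorization
$a_1^{-1}a_2=(a_1^{-1}a')(a'^{-1}a_2)$ has both factors in $P$ for at least
$|A_1|/3$ values of $a'$. Therefore
\begin{equation}
\label{eq_doub}
|A^{-1}A|\le3|P|^2/|A_1|\le q^{o(1)}|A|.
\end{equation}

\smallskip
\emph{Step 3: the set $H$.}
Put $L=\gamma^{-1/2}\log q$ and $\kappa=(1-\gamma)^L/2=q^{-o(1)}$, and define
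\[
H=\{g\in\Ga:|gA\cap A|\ge\kappa|A|\}.
\]
This set is symmetric, contains $S$, and is a union of cosets of $\Ga_q$. We
have $\langle T1_A,1_A\rangle\ge(1-\gamma)|A|$. For even $l\le L$, Jensen's
inequality for the spectral measure of $1_A$ gives
\[
\sum_g\chi_S^{(l)}(g)|gA\cap A|=\langle T^l1_A,1_A\rangle
\ge(1-\gamma)^l|A|\ge2\kappa|A|.
\]
Hence $\chi_S^{(l)}(H)\ge\kappa$, and $H$ is rich.

Fix $a_0\in A$. For each $h\in\pi_q(H^k)$ fix a factorization $h=h_1\cdots h_k$
with $h_i\in\pi_q(H)$. There are at least $(\kappa|A|)^k$ choices of
$a_1,\ldots,a_k\in A$ with $h_ia_i\in A$ for all $i$. Each gives a tuple
\[
(a_0^{-1}h_1a_1,\;a_1^{-1}h_2a_2,\;\ldots,\;a_{k-1}^{-1}h_ka_k,\;a_k^{-1}a_0)
\]
of $k+1$ elements of $A^{-1}A$. The product of the tuple determines $h$, and its
entries then determine $a_1,\ldots,a_k$ in turn. By (\ref{eq_doub}),
\[
|\pi_q(H^k)|\le\frac{|A^{-1}A|^{k+1}}{(\kappa|A|)^k}\le q^{o(1)}|A|
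\le q^{-1/4+o(1)}|\La_q|.\qedhere
\]
\end{proof}

It remains to prove Proposition \ref{pr_product}, and from now on $H$ is rich.
In Section \ref{sc_int} we show that bounded sums of operators $\pm\Ad(h)$,
$h\in H^k$, produce at least $q^{1-\e}$ scalars modulo $q$. In Section
\ref{sc_layers} we use these scalars to pass from a few elements of $\Ga_r$ to a
large part of $\Ga_r/\Ga_q$. In Section \ref{sc_proof} we find such elements,
with $r$ small enough for Theorem A to account for $\La_r$.

The supply of small integers comes from the next lemma. Here $\|g\|$ is the
larger of the operator norms of $g$ and $g^{-1}$.

\begin{lem}
\label{lm_short}
There is $c_0=c_0(S)>0$ such that, for each fixed $\sigma>0$, the set $H$
contains at least $q^{c_0\sigma}$ elements $h$ with $\|h\|\le q^\sigma$.
\end{lem}

\begin{proof}
The group $G$ has a non-abelian free subgroup \cite{Tit}. By Kesten's theorem
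\cite{Kes}, there is thus $c>0$ with $\chi_S^{(l)}(g)\le e^{-cl}$ for all $g$
and $l$. Take the largest even $l$ with $\max_{s\in S}\|s\|^l\le q^\sigma$. Then
$|H\cap S^l|\ge e^{cl}\chi_S^{(l)}(H)\ge e^{cl}q^{-o(1)}$.
\end{proof}

\section{Sums and products of small integers}
\label{sc_int}

Fix a basis of $\fg$, so that its endomorphisms are $D\times D$ integer
matrices, with matrix units $e_{ab}$. Let $\cA_k$ be the set of sums of at most
$k$ terms $\pm\Ad(h)$ with $h\in H^k$, and put
\[
Z_k=\{z\in\Z:z\,\Id\in\cA_k\}.
\]
These sets increase with $k$. The sum, difference and product of two elements of
$\cA_k$ lie in $\cA_{2k^2}$, and likewise for $Z_k$. So a bounded number of ring
operations keeps the index bounded. In this section we prove

\begin{prp}
\label{pr_scalar}
For each $\e>0$ we have $|\pi_q(Z_k)|\ge q^{1-\e}$ for some bounded $k$.
\end{prp}

We begin by finding some scalars. By Zariski density, $\Ad(G)$ acts irreducibly
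on $\mathfrak{sl}_d({\bf C})$. By Burnside's theorem it spans all $D\times D$
matrices over ${\bf C}$, and hence over ${\bf Q}$. Since $S\subset H$, there are
positive integers $n_0,k_0$ depending only on $S$ such that
\begin{equation}
\label{eq_units}
n_0e_{ab}\in\cA_{k_0}\quad\text{for all }a,b.
\end{equation}
The identity
\[
\sum_{i=1}^D(n_0e_{ia})\Ad(h)(n_0e_{bi})=n_0^2\,\Ad(h)_{ab}\,\Id
\]
shows that $n_0^2$ times any entry of $\Ad(h)$, $h\in H$, lies in $Z_{k_1}$,
where $k_1=k_1(S)$. These entries are $\ll\|h\|^2$ in absolute value, and
together they determine $h$ up to sign. Lemma \ref{lm_short}, applied with
$\sigma/3$, therefore gives $c_1=c_1(S)>0$ such that
\begin{equation}
\label{eq_start}
|Z_{k_1}\cap[1,q^\sigma]|\ge q^{c_1\sigma}\quad\text{for each fixed }\sigma>0.
\end{equation}

The next lemma is all the sum-product theory that we need.

\begin{lem}
\label{lm_int}
Let $0<\eta<1/10$, let $N$ be large in terms of $\eta$, and let $A\subset[0,N]$
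be a set of at least two integers. Then at least one of the following holds.
\begin{itemize}
\item[\rm(i)] $|A-A|\ge N^{1-3\eta}$.
\item[\rm(ii)] There are $u,v\in A-A$ with $v\ge1$, and an integer
$2\le n\le N^{1-\eta}$, such that $nv=u+v$ and $|A+n\cdot A|=|A|^2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $n$ be the least positive integer that is not a quotient $u/v$ with
$u,v\in A-A$ and $v\ge1$. Then $n\ge2$, and $n-1=u/v$ is such a quotient. The
sums $a+na'$ with $a,a'\in A$ are distinct, since a coincidence would express
$n$ as a quotient. So (ii) holds if $n\le N^{1-\eta}$.

Otherwise every integer in $[N^{1-\eta}/2,N^{1-\eta}]$ is a quotient $u/v$.
Since $u\le N$, its denominator satisfies $v\le2N^\eta$. Counting the pairs
$(u,v)$ gives $2N^\eta|A-A|\ge N^{1-\eta}/2-1$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr_scalar}]
Fix $0<\eta<1/10$ with $7\eta\le\e$, and let $\sigma>0$ be a constant to be
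chosen. We consider triples $(A,N,b)$, where $A\subset[0,N]$ is a set of
integers, $b$ is a positive integer, and $b\cdot A\subset Z_k$ with $k$ bounded.
We start from $(Z_{k_1}\cap[1,q^\sigma],\,q^\sigma,\,1)$. As long as alternative
(i) of Lemma \ref{lm_int} fails, we use (ii) to replace $(A,N,b)$ by
\[
(A+n\cdot A,\;N^{2-\eta/2},\;b^2v).
\]
This is again a triple of the required kind, because $(n+1)N\le N^{2-\eta/2}$
and
\[
b^2v(a+na')=(bv)(ba)+(bu+bv)(ba').
\]

Each step multiplies $\log|A|/\log N$ by $(1-\eta/4)^{-1}$. This ratio starts at
$c_1$ or above by (\ref{eq_start}), and it cannot exceed $2$. So the process
stops after at most $J$ steps, where $J$ depends on $c_1$ and $\eta$ but not on
$\sigma$. Each step replaces $bN$ by at most $(bN)^3$. Choose
$\sigma=3^{-J}\eta$. At the end, the set $B=A-A$ satisfies
\[
B\subset[-N,N],\quad |B|\ge N^{1-3\eta},\quad b\cdot B\subset Z_k,\quad
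q^\sigma\le N\le bN\le q^\eta,
\]
with $k$ bounded.

We now use the elements of $B$ as digits. By (\ref{eq_start}), there is
$m\in Z_{k_1}$ with $q^{c_1\sigma\eta}\le m\le q^{\sigma\eta}\le N^\eta$. Let
$M$ be the least power of $m$ exceeding $2N$. It is a bounded power, and
$M\le2N^{1+\eta}$. In particular $|B|\ge M^{1-5\eta}$ and $bM\le q^{2\eta}$. Let
$j$ be the largest integer with $bM^j\le q$. Then $j\le1/\sigma$ and
$M^j\ge q^{1-2\eta}$. The integers
\[
b(x_0+x_1M+\dots+x_{j-1}M^{j-1}),\qquad x_i\in B,
\]
lie in $Z_{k'}$ with $k'$ bounded. Two digits differ by at most $M-1$, so these
integers are distinct, and any two differ by less than $bM^j\le q$. Hence they
occupy $|B|^j\ge q^{(1-2\eta)(1-5\eta)}\ge q^{1-\e}$ residue classes modulo $q$.
\end{proof}

\section{Filling a congruence subgroup}
\label{sc_layers}

In this section we prove

\begin{prp}
\label{pr_layers}
Fix positive integers $m,K$ and a number $\e>0$. Let $x_1,\ldots,x_m\in H$, and
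let $r$ be the largest divisor of $q$ such that all $x_i$ lie in $\Ga_r$. If
$q|r^K$, then
\[
|\pi_q(H^k\cap\Ga_r)|\ge q^{-\e}|\Ga_r/\Ga_q|
\]
for some bounded $k$.
\end{prp}

\begin{proof}
Put $V=\fg/r\fg$ and $V_j(k)=\Psi_j(H^k\cap\Ga_{r^j})\subset V$. Since $\Psi_j$
is a homomorphism satisfying (\ref{eq_psi}), we have
\begin{gather*}
V_j(k)+V_j(k)\subset V_j(2k),\qquad \cA_kV_j(k)\subset V_j(3k^2),\\
[V_j(k),V_1(k)]\subset V_{j+1}(4k).
\end{gather*}

Add to our list the element $x_0=1+qE_{12}\in\Ga_q\subset H$. The entries of the
matrices $(x_i-1)/r$, $0\le i\le m$, now have no common factor. So the
coordinates of the vectors $\Psi_1(x_i)$ generate $\Z/r\Z$, and the
$n=(m+1)D^2$ vectors $n_0e_{ab}\Psi_1(x_i)$ generate the group $n_0V$. Call
these vectors $w_1,\ldots,w_n$. By (\ref{eq_units}), they lie in $V_1(3k_0^2)$.

Fix $\eta>0$. We claim that, for each fixed $j$, the set $V_j(k)$ has density
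$\gg q^{-n^j\eta}$ in $V$ for some bounded $k$.

For $j=1$, consider the homomorphism
\[
(\Z/r\Z)^n\to V,\qquad (z_i)\mapsto\textstyle\sum_i z_iw_i.
\]
Its image $n_0V$ has bounded index. It maps $n$-tuples from $\pi_r(Z_k)$ into
$V_1(k')$, with $k'$ bounded in terms of $k$. By Proposition \ref{pr_scalar},
the set $\pi_r(Z_k)$ has density at least $q^{-\eta}$ for some bounded $k$. This
proves the claim for $j=1$.

To pass from $j$ to $j+1$, consider the homomorphism
\[
V^n\to V,\qquad (v_i)\mapsto\textstyle\sum_i[v_i,w_i].
\]
Its image contains $2n_0V$, because $[E_{aa}-E_{bb},E_{ab}]=2E_{ab}$ and
$[E_{ab},E_{ba}]=E_{aa}-E_{bb}$ for $a\ne b$. So the image has bounded index. As
$n$-tuples from $V_j(k)$ are mapped into $V_{j+1}(k')$ with $k'$ bounded, the
claim follows.

Take a bounded $k$ that works for all $j<K$. For each such $j$, choose one
preimage in $H^k\cap\Ga_{r^j}$ of every element of $V_j(k)$. The products
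$y_1\cdots y_{K-1}$, where $y_j$ runs over the chosen preimages in layer $j$,
are distinct modulo $r^K$: the residue modulo $r^2$ determines $y_1$, the
residue modulo $r^3$ then determines $y_2$, and so on. Since
$|\Ga_r/\Ga_{r^K}|\le|V|^{K-1}$, these products have density
$\gg q^{-Kn^K\eta}$ in $\Ga_r/\Ga_{r^K}$. The same bound holds in the quotient
$\Ga_r/\Ga_q$. It remains to take $\eta<\e/(Kn^K)$.
\end{proof}

\section{Proof of Proposition \ref{pr_product}}
\label{sc_proof}

We use two known facts, and include their proofs. The first is a version of
Gowers's argument on quasirandom groups \cite{Gow}; a similar statement is used
in \cite{BV}.

\begin{lem}
\label{lm_gowers}
Let $R$ be square-free and coprime to $6$, and let $Y\subset\La_R$ have density
$\theta>0$. Then there is a factorization $R=R_0R_1$ with $R_0\le\theta^{-6}$
such that the set $W=\{w\in Y^{-1}Y:\pi_{R_0}(w)=1\}$ satisfies
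$\pi_{R_1}(W^{28})=\La_{R_1}$.
\end{lem}

\begin{proof}
Choose $R_0|R$ and a congruence class $C\subset\La_R$ modulo $R_0$ that maximize
$R_0^{-1/6}|Y\cap C|/|C|$. Comparison with the divisor $1$ gives
$R_0\le\theta^{-6}$. Pick $y\in Y\cap C$, and let $\nu$ be the uniform
probability measure on $\pi_{R_1}(y^{-1}(Y\cap C))\subset\pi_{R_1}(W)$.

For $r|R_1$, comparison with the divisor $R_0r$ shows that $\pi_r[\nu]$ is
pointwise at most $r^{1/6}/|\La_r|$. Plancherel's formula on $\La_r$ gives
\[
\sum_{\rho\text{ of level }r}\dim\rho\,\|\rho(\nu)\|_{HS}^2\le r^{1/6}.
\]
By Lemma \ref{lm_dim}, each of these $\rho(\nu)$ has operator norm at most
$r^{-1/12}$. Fourier inversion now shows that, for every $x\in\La_{R_1}$,
\[
|\La_{R_1}|\,\nu^{(28)}(x)\ge1-\sum_{r\ge2}r^{1/6}r^{-26/12}
=1-\sum_{r\ge2}r^{-2}>0.\qedhere
\]
\end{proof}

The second is the homomorphism test of Blum, Luby and Rubinfeld \cite{BLR}, in
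the non-abelian form of \cite{BCLR}.

\begin{lem}
\label{lm_blr}
Let $\psi$ be a map from a finite group $\La$ to a group. Suppose that
$\psi(y)^{-1}\psi(y')=\psi(y^{-1}y')$ for at least $9/10$ of the pairs $(y,y')$.
Then there is a homomorphism $\varphi$ such that, for each $a\in\La$, we have
$\psi(ay)=\varphi(a)\psi(y)$ for at least $4/5$ of the elements $y$.
\end{lem}

\begin{proof}
Fix $a$, and apply the hypothesis to $(y,y')$ and to $(ay,ay')$. For at least
$4/5$ of the pairs we get $\psi(ay)^{-1}\psi(ay')=\psi(y)^{-1}\psi(y')$, that
is, $\psi(ay)\psi(y)^{-1}=\psi(ay')\psi(y')^{-1}$. So $\psi(ay)\psi(y)^{-1}$
takes a single value $\varphi(a)$ for at least $4/5$ of the elements $y$. Given
$a$ and $b$, at least $2/5$ of the elements $y$ satisfy
\[
\varphi(ab)\psi(y)=\psi(aby)=\varphi(a)\psi(by)=\varphi(a)\varphi(b)\psi(y).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr_product}]
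Fix a small $\sigma>0$. The constants implied by $O(\sigma)$ below depend only
on $S$. Write $q=\prod_p p^{m_p}$ and put
\[
t=\gcd\Bigl(q,\;6q_*\prod_p p^{\lfloor\sigma m_p\rfloor}\Bigr)\le q^{2\sigma}.
\]
Let $R$ be the product of the primes that divide $q$ but not $t$.

\smallskip
\emph{Step 1: the square-free part.}
Since $1\in S$, the eigenvalues of $T$ are at least $-1+2/|S|$. Theorem A
therefore gives an even $l\ll\log q$ such that $\pi_R[\chi_S^{(l)}]$ is
pointwise at most $2/|\La_R|$. As $H$ is rich, $\pi_R(H)$ has density
$q^{-o(1)}$ in $\La_R$. By the pigeonhole principle, the intersection $H'$ of
$H$ with some coset of $\Ga_t$ has image of density at least $q^{-O(\sigma)}$ in
$\La_R$.

Apply Lemma \ref{lm_gowers} to this image, and put $t_1=tR_0$. Since
$H'^{-1}H'\subset H^2\cap\Ga_t$, we obtain
\begin{equation}
\label{eq_onto}
\pi_{R_1}(H^{56}\cap\Ga_{t_1})=\La_{R_1},\qquad t_1\le q^{O(\sigma)}.
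\end{equation}
The numbers $t_1$ and $R_1$ are coprime, and $t_1R_1|q$. Every prime factor $p$
of $q$ divides $t_1R_1$ to a power at least
$\max(1,\lfloor\sigma m_p\rfloor)\ge\sigma m_p/2$. Hence
\begin{equation}
\label{eq_K}
q\,|\,(t_1R_1)^K,\qquad K=\lceil2/\sigma\rceil.
\end{equation}

\smallskip
\emph{Step 2: a small element of $\Ga_{t_1}$.}
By Lemma \ref{lm_short}, the set $H$ has more than $|\La_{t_1}|$ elements of
norm at most $q^{O(\sigma)}$. Two of them are congruent modulo $t_1$. Their
quotient is an element $g\ne1$ of $H^2\cap\Ga_{t_1}$ with
$\|g\|\le q^{O(\sigma)}$. The greatest common divisor $t_2$ of the entries of
$g-1$ is therefore at most $q^{O(\sigma)}$.

For a prime $p|q$, let $e_p=1$ if $p|R_1$, and let $e_p$ be the exponent of $p$
in $t_2$ if $p|t_1$. In the latter case $g\not\equiv1$ modulo $p^{e_p+1}$.

\smallskip
\emph{Step 3: random elements of $\Ga_{t_1R_1}$.}
By (\ref{eq_onto}), there is a map $\psi:\La_{R_1}\to H^{56}\cap\Ga_{t_1}$ with
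$\pi_{R_1}(\psi(y))=y$ for all $y$. Let $\bar g=\pi_{R_1}(g)$. Choose
$y,y'\in\La_{R_1}$ independently and uniformly at random, and put
\[
x=\psi(y)^{-1}\psi(y')\psi(y^{-1}y')^{-1},\qquad
x'=\psi(\bar gy)^{-1}g\,\psi(y).
\]
Both elements lie in $H^{168}\cap\Ga_{t_1R_1}$. We claim that, for every prime
$p|q$,
\begin{equation}
\label{eq_prob}
\mathbb{P}\bigl(x\equiv x'\equiv1 \bmod p^{e_p+1}\bigr)\le9/10.
\end{equation}
If this fails, Lemma \ref{lm_blr} applies to $\psi$ modulo $p^{e_p+1}$. It gives
a homomorphism $\varphi:\La_{R_1}\to\La_{p^{e_p+1}}$.

Suppose that $p|R_1$, so that $p\ge5$ and $e_p=1$. Then $\varphi(a)\equiv a$
modulo $p$ for all $a$. Let $a$ be congruent to $1+E_{12}$ modulo $p$ and to $1$
modulo $R_1/p$. Then $a^p=1$, and $\varphi(a)=1+X$ with $X\equiv E_{12}$ modulo
$p$. As $p|X^2$ and $p\ge5$, the binomial theorem gives
$\varphi(a)^p\equiv1+pE_{12}$ modulo $p^2$. This is a contradiction.

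Suppose that $p|t_1$. Then $\varphi$ takes values in the $p$-group
$\Ga_p/\Ga_{p^{e_p+1}}$. The group $\La_{R_1}$ is generated by elementary
matrices, whose orders are coprime to $p$, so $\varphi$ is trivial. Thus
$\psi(\bar gy)\equiv\psi(y)$ modulo $p^{e_p+1}$ with probability at least $4/5$.
On this event $x'$ is conjugate to $g$ modulo $p^{e_p+1}$, and so it is not
congruent to $1$. This contradiction completes the proof of (\ref{eq_prob}).

\smallskip
\emph{Step 4: conclusion.}
Fix $m$ with $(9/10)^m\le\sigma$, and take $m$ independent copies of the pair
$(x,x')$. Let $r$ be the largest divisor of $q$ such that all $2m$ elements lie
in $\Ga_r$. By (\ref{eq_prob}), the exponent of $p$ in $r$ exceeds $e_p$ with
probability at most $\sigma$, and it never exceeds $m_p$. Therefore
\[
\mathbb{E}\log r\le\sum_{p|q}(e_p+\sigma m_p)\log p
\le\log(R_1t_2)+\sigma\log q.
\]
Fix an outcome with $r\le R_1t_2q^\sigma\le R_1q^{O(\sigma)}$. Since $t_1R_1|r$,
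we have $q|r^K$ by (\ref{eq_K}). Proposition \ref{pr_layers}, applied to the
rich set $H^{168}$, gives a bounded $k$ with
$|\pi_q(H^k\cap\Ga_r)|\ge q^{-\sigma}|\Ga_r/\Ga_q|$. By (\ref{eq_onto}),
\[
|\pi_r(H^{56})|\ge|\La_{R_1}|\ge(R_1/r)^D|\La_r|\ge q^{-O(\sigma)}|\La_r|.
\]
Combining the two bounds, we get
\[
|\pi_q(H^{56+k})|\ge|\pi_r(H^{56})|\,|\pi_q(H^k\cap\Ga_r)|
\ge q^{-O(\sigma)}|\La_q|.
\]
This proves the proposition when $\sigma$ is small enough in terms of $\e$ and
$S$.
\end{proof}

Theorem A was used only in Step 1 of the last proof. If the prime factors of $q$
are confined to a fixed finite set, one can replace $q_*$ by their product. Then
$R=1$, and (\ref{eq_onto}) is trivial. In particular, expansion modulo the
powers of a fixed prime follows without Theorem A.

\end{document}
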